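\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{question}[theorem]{\indent\sc Question}

\begin{document}

\title[Ueda's class $(\gamma)$ in projective manifolds]
{Ueda's class $(\gamma)$ and the Brjuno condition for elliptic curves in projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct elliptic curves of Ueda's class $(\gamma)$ in projective manifolds,
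in every codimension at least two and for every non-Brjuno rotation number.
In codimension two, the ambient manifold is a $\PP^2$-bundle blown up along two conics.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a connected compact complex submanifold, of positive dimension and of
codimension $r$, in a complex manifold $X$. Suppose that the normal bundle $N_{Y/X}$
is unitary flat. The pair $(Y,X)$ is called {\it linearizable}, or of class $(\beta)$,
if $Y$ is covered by open sets $V_j\subset X$ with systems of defining functions
$w_j\colon V_j\to\C^r$ such that $w_j=T_{jk}w_k$ for locally constant matrices
$T_{jk}\in{\rm U}(r)$. It is {\it of infinite type} if these relations can be achieved
modulo any given power of the ideal sheaf of $Y$. A pair of infinite type which is not
linearizable is {\it of class $(\gamma)$}.

This classification is due to Ueda \cite{U} for curves in surfaces. He proved that
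infinite type implies linearizability when the normal bundle is torsion or Diophantine.
Koike \cite{Ko} extended the theory to higher codimension, and Ogawa weakened Ueda's
Diophantine condition to one of Brjuno type (see \cite[\S1.1]{CFSTZ}).
Ueda also found elliptic curves of class $(\gamma)$, by suspending a non-linearizable
germ $w\mapsto e^{2\pi\sqrt{-1}\theta}w+\cdots$ \cite[\S5.4]{U}.
By theorems of Brjuno \cite{B} and Yoccoz \cite{Y}, such a germ exists for an irrational
number $\theta$ exactly when $\theta$ is not a {\it Brjuno number}, that is, when
\[
B(\theta):=\sum_{k=0}^\infty\frac{\log Q_{k+1}}{Q_k}=\infty .
\]
Here $Q_0=1,Q_1,Q_2,\dots$ are the denominators of the convergents of $\theta$.

The ambient surface of a suspension is not compact, and it has been an open question
whether class $(\gamma)$ occurs in a compact manifold, in particular in a compact
K\"ahler manifold (see \cite[\S1]{KT}, and \cite[\S1.3.1]{CFSTZ} for its history in
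dimension two). The known results are non-existence theorems.
Chen, Filip, Sun, Tosatti and Zhang \cite{CFSTZ} excluded elliptic curves in compact
surfaces. Koike and Takakura excluded all hypersurfaces of compact K\"ahler manifolds
\cite[Corollary 1.2]{KT}. More generally, they proved that infinite type implies
linearizability, with no arithmetic assumption, if $X$ is compact K\"ahler and $Y$ is
cut out transversally by $r$ sections of a line bundle whose restriction $F$ to $Y$ is
unitary flat \cite[Theorem 1.1]{KT}. In that situation $N_{Y/X}\cong F^{\oplus r}$.

We answer the question in the affirmative. In fact every rotation number of a
non-linearizable germ occurs in a projective manifold, with a normal bundle of the same
form $F^{\oplus r}$.

\begin{theorem}\label{thm:main}
Let $\theta$ be an irrational number, $\lambda=e^{2\pi\sqrt{-1}\theta}$, and $r\geq2$.
For $0<|p|<1$, let $Y_p=\C^*/p^{\Z}$, and let $F$ be the unitary flat line bundle on
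$Y_p$ obtained from $\C^*\times\C$ by identifying $(z,w)$ with $(pz,\lambda w)$.
Then there is a projective manifold $X_{\theta,p}\supset Y_p$ of dimension $r+1$ with
the following properties.\\
$(i)$ The normal bundle of $Y_p$ is $F^{\oplus r}$, and $(Y_p,X_{\theta,p})$ is of
infinite type.\\
$(ii)$ If $B(\theta)<\infty$, then $(Y_p,X_{\theta,p})$ is linearizable for every $p$.\\
$(iii)$ If $B(\theta)=\infty$, then $(Y_p,X_{\theta,p})$ is of class $(\gamma)$ for
every $p$ outside a polar set depending on $\theta$.\\
For $r=2$, the manifold $X_{\theta,p}$ is the blow-up of a $\PP^2$-bundle over $Y_p$
along two smooth conics contained in fibers.
\end{theorem}

Recall that a polar subset of $\C$ has Hausdorff dimension zero.
If the small divisors decay faster than exponentially, then both the curve and the
normal bundle can be prescribed. We write ${\rm dist}$ for a Euclidean distance on
${\rm Pic}^0(Y)$.

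\begin{theorem}\label{thm:second}
Let $Y$ be any elliptic curve and $N_1,\dots,N_r\in{\rm Pic}^0(Y)$, where $r\geq2$.
For $\alpha\in\Z_{\geq0}^r$ with $|\alpha|\geq2$ and $1\leq j\leq r$, put
$N_{\alpha,j}=N_1^{\alpha_1}\otimes\cdots\otimes N_r^{\alpha_r}\otimes N_j^{-1}$.
Assume that no $N_{\alpha,j}$ is trivial and that
\[
\inf_{\alpha,j}\ {\rm dist}(\OO_Y,N_{\alpha,j})^{1/|\alpha|}=0 .
\]
Then there is a projective manifold $X\supset Y$ such that
$N_{Y/X}\cong N_1\oplus\cdots\oplus N_r$ and $(Y,X)$ is of class $(\gamma)$.
\end{theorem}

Together with the theorem of Koike and Takakura, this determines the dimensions and
codimensions in which class $(\gamma)$ appears.

\begin{corollary}\label{cor:main}
Let $n>r\geq1$. A pair $(Y,X)$ of class $(\gamma)$, with $X$ a compact K\"ahler manifold
of dimension $n$ and $Y$ of codimension $r$, exists if and only if $r\geq2$.
In that case $X$ can be taken projective.
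\end{corollary}

The closest earlier divergence result in a projective manifold is that of Filip and
Tosatti, reported in \cite[\S1.4]{CFSTZ}: in some nine-point blow-ups of $\PP^2$, an
anticanonical elliptic curve with non-torsion normal bundle has no holomorphic tubular
neighborhood. Those curves are of class $(\beta)$ by \cite{CFSTZ}.

Our manifolds fiber over $Y$, and a neighborhood of $Y$ differs from the normal bundle
by a nonlinear shear with a pole along one fiber, or along two fibers after a double
cover. Linearization then reduces to a scalar recursion whose multipliers are values of
an elliptic function. At $p=0$ this recursion is the Schr\"oder equation of the quadratic
polynomial $\lambda(x+x^2)$. We transfer divergence from $p=0$ to other values of $p$ by
potential theory. This is the method of Il'yashenko \cite{I} and P\'erez-Marco \cite{P}
for polynomial families, and it applies directly to Theorem \ref{thm:second}.
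The dependence on $p$ in Theorem \ref{thm:main} is not polynomial. In place of a bound
on degrees we use an upper bound for all $p$ and a lower bound at $p=0$ which agree, at
each finite order, up to a geometric factor.

In \S\ref{sec:prelim} we collect facts on formal linearizations, elliptic functions and
small divisors. The manifolds are constructed in \S\ref{sec:construction}, and the lower
bound for the quadratic polynomial is obtained in \S\ref{sec:quadratic}.
The two theorems are proved in \S\ref{sec:main} and \S\ref{sec:second}.
Corollary \ref{cor:main} and some examples are treated in \S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formal linearizations}

Let $N=N_{Y/X}$ be unitary flat, and let $\pi$ be a holomorphic retraction of a
neighborhood of $Y$ onto $Y$. By a {\it formal linearization} we mean an isomorphism
$\Phi$ from the formal neighborhood of the zero section of $N$ to the formal
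neighborhood of $Y$ in $X$ which commutes with the projections to $Y$ and induces the
identity of $N$. We say that $\Phi$ {\it converges} if it is induced by a biholomorphism
between neighborhoods.

\begin{lemma}\label{lem:criterion}
Assume that $H^0(Y,N\otimes S^kN^*)=0$ for all $k\geq2$, and that a formal linearization
$\Phi$ exists. Then $(Y,X)$ is of infinite type, and it is linearizable if and only if
$\Phi$ converges.
\end{lemma}

\begin{proof}
Compose $\Phi^{-1}$ with the fiber coordinates of $N$ in flat unitary frames.
This gives formal systems of defining functions with unitary transitions.
Their truncations show that the pair is of infinite type, and they linearize the pair if
$\Phi$ converges.

Two formal linearizations differ by a fiber-preserving formal automorphism of $N$
tangent to the identity. Its first nonlinear term is a section of some $N\otimes S^kN^*$
with $k\geq2$. Hence $\Phi$ is unique.

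Now let $\{(V_j,w_j)\}$ linearize the pair. After shrinking and refining, we may assume
that $V_j=V\cap\pi^{-1}(U_j)$, where $\{U_j\}$ covers $Y$ and $V$ is a neighborhood of
$Y$ on which $\pi$ has connected fibers. Let $W\to Y$ be the flat bundle with transition
matrices $T_{jk}$. The maps $(\pi,w_j)$ glue to a map $\Psi\colon V\to W$ over $Y$,
which is biholomorphic near $Y$ and induces an isomorphism $D\colon N\to W$.
Then $\Psi^{-1}\circ D$ is a convergent formal linearization, so it equals $\Phi$.
\end{proof}

\begin{remark}\label{rmk:operations}
In local coordinates adapted to $\pi$, a formal linearization is a power series in the
fiber variables whose coefficients are holomorphic functions on open subsets of $Y$.
It converges exactly when these coefficients satisfy geometric bounds locally uniformly.
The following two operations therefore produce a formal linearization which converges if
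and only if $\Phi$ does. The first is base change by a surjective holomorphic map
$Z\to Y$ from a compact manifold, which composes the coefficients with this map.
The second is the fiber product over $Y$ with a unitary flat vector bundle, which
replaces $\Phi$ by $\Phi\times{\rm id}$.
\end{remark}

\subsection{Notation for line bundles on an elliptic curve}

Let $Y=\C^*/q^{\Z}$ with $0<|q|<1$, and let $o\in Y$ be the image of $1$.
For $c\in\C^*$, let $L_c$ be the quotient of $\C^*\times\C$ by $(z,w)\sim(qz,cw)$.
The map $c\mapsto L_c$ identifies $\C^*/q^{\Z}$ with ${\rm Pic}^0(Y)$.
Each $L_c$ has a unitary flat structure, and it has no non-zero section unless
$c\in q^{\Z}$.

Let $\mu\notin q^{\Z}$. By the Riemann--Roch theorem, there is a unique meromorphic
function $K(\cdot,\mu)$ on $\C^*$, the Kronecker function, which is holomorphic outside
$q^{\Z}$ and satisfies
\[
K(qz,\mu)=\mu^{-1}K(z,\mu),\qquad K(z,\mu)=\frac1{z-1}+K_0(\mu)+O(z-1)
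\]
for some constant $K_0(\mu)$. Uniqueness gives
\begin{equation}\label{eq:shift}
K(z,q\mu)=z^{-1}K(z,\mu),\qquad K_0(q\mu)=K_0(\mu)-1,
\end{equation}
and also
\begin{equation}\label{eq:K1}
K(z,\mu)=\sum_{\nu\in\Z}\frac{\mu^\nu}{q^\nu z-1}\qquad(|q|<|\mu|<1).
\end{equation}
Separating a geometric series from the terms with $\nu>0$, we obtain
\begin{equation}\label{eq:K2}
K(z,\mu)=\frac1{z-1}+\frac{\mu}{\mu-1}
+\sum_{\nu=1}^\infty\left(\frac{\mu^\nu q^\nu z}{q^\nu z-1}
+\frac{\mu^{-\nu}q^\nu}{z-q^\nu}\right).
\end{equation}
By analytic continuation in $\mu$, the right-hand side has the defining properties of
$K$ whenever $|q|<|\mu|<|q|^{-1}$ and $\mu\neq1$. So \eqref{eq:K2} holds in this larger
range.

\subsection{Siegel--Brjuno type estimates}

We write $\|x\|$ for the distance from $x\in\mathbb{R}$ to $\Z$, and put
$B_J(\theta)=\sum_{k<J}Q_k^{-1}\log Q_{k+1}$. We use the standard inequalities
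$|e^{2\pi\sqrt{-1}x}-1|\geq4\|x\|$ and
\begin{equation}\label{eq:best}
\|j\theta\|\geq\frac1{2Q_k}\qquad(0<j<Q_k).
\end{equation}

Let $\mathcal{T}_n$ be the set of plane rooted trees with $n$ leaves in which every
vertex other than a leaf has at least two children. Such vertices will be called
{\it nodes}. The cardinality of $\mathcal{T}_n$ is a little Schr\"oder number, and it is
at most $6^{n-1}$. For a node $v$, let $d(v)$ be its number of children, and let
$e(v)+1$ be the number of leaves descending from it. Note that
$\sum_v(d(v)-1)=n-1$. By induction, the recursion
\[
h_1=1,\qquad
h_n=\tau_{n-1}\sum_{d\geq2}g_d\sum_{n_1+\cdots+n_d=n}h_{n_1}\cdots h_{n_d}
\]
has the solution
\begin{equation}\label{eq:tree}
h_n=\sum_{T\in\mathcal{T}_n}\ \prod_{v\text{ node of }T}\tau_{e(v)}\,g_{d(v)} .
\end{equation}

The next estimates are forms of the lemmas of Siegel, Brjuno \cite{B} and Davie \cite{D}.
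We give a proof because the coefficient of $B_J(\theta)$ in $(i)$ must be exactly $1$
for our application.

\begin{proposition}\label{prop:divisors}
There is an absolute constant $C_0$ such that, for every irrational $\theta$ and every
$T\in\mathcal{T}_n$, the following holds, with products taken over the nodes of $T$.\\
$(i)$ If $n\leq Q_J$, then
$\prod_v\|e(v)\theta\|^{-1}\leq\exp\bigl((n-1)(B_J(\theta)+C_0)\bigr)$.\\
$(ii)$ If $0<\ve\leq1$ and $\|j\theta\|\geq\ve/j$ for all $j\geq1$, then
$\prod_v\bigl(\tfrac{\ve}{2}\|e(v)\theta\|^{-1}\bigr)\leq16^{n-1}$.
\end{proposition}

\begin{proof}
Let $\mathcal{N}(\delta)$ be the number of nodes with $\|e(v)\theta\|<\delta$. Then
\[
\sum_v\log\|e(v)\theta\|^{-1}=\int_0^1\mathcal{N}(\delta)\,\frac{d\delta}{\delta}.
\]
We estimate this integral by Lemma \ref{lem:count} below.

In case $(i)$, \eqref{eq:best} shows that $\mathcal{N}(\delta)=0$ for
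$\delta\leq1/(4Q_J)$. The interval $[1/4,1]$ contributes at most $(n-1)\log4$.
For $0\leq k<J$, consider the interval $[1/(4Q_{k+1}),1/(4Q_k)]$, and apply the lemma
with $Q=Q_k$ and $\eta=1/(2Q_k)$. The part where $\delta\geq1/(4Q_k^2)$ has logarithmic
length at most $\log Q_k$, and there $\mathcal{N}\leq2(n-1)/Q_k$. The remaining part has
logarithmic length at most $\log Q_{k+1}$, and there $\mathcal{N}\leq(n-1)/Q_k$.
This proves $(i)$, since $\sum_kQ_k^{-1}\log Q_k$ is bounded by an absolute constant
(the $Q_k$ grow at least as fast as the Fibonacci numbers).

In case $(ii)$, the interval $[\ve/2,1]$ contributes at most $\log(2/\ve)$ for each node.
For $k\geq0$, the lemma with $Q=2^k$ and $\eta=2^{-k}\ve$ shows that
$[2^{-k-2}\ve,2^{-k-1}\ve]$ contributes at most $2^{1-k}(n-1)\log2$.
The sum over $k$ is $(n-1)\log16$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $Q$ be a positive integer and $\eta>0$, and assume that $\|j\theta\|\geq\eta$ for
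$0<j<Q$. Then
\[
\mathcal{N}\Bigl(\frac{\eta}{2}\Bigr)\leq\frac{2(n-1)}{Q},\qquad
\mathcal{N}\Bigl(\frac{\eta}{2Q}\Bigr)\leq\frac{n-1}{Q}.
\]
\end{lemma}

\begin{proof}
Mark the nodes counted by $\mathcal{N}(\delta)$. For a marked node $v$, let
$v_1,\dots,v_a$ be the marked descendants of $v$ which are separated from $v$ by no other
marked node. Put $j(v)=e(v)-\sum_ie(v_i)$. If the subtree rooted at $v$ is cut off at
the $v_i$, it has $j(v)+1$ leaves. Therefore
\[
j(v)\geq\max\{1,a-1\},\qquad \|j(v)\theta\|<(a+1)\delta .
\]
The sum of $j(v)$ over the marked nodes telescopes, and it is at most $n-1$.

If $\delta=\eta/2$, then $j(v)\geq Q$ whenever $a\leq1$. The marked nodes form a forest,
so those with $a\geq2$ are at most as many as those with $a=0$. This gives the first
inequality. If $\delta=\eta/(2Q)$, then $j(v)\geq Q$ for every marked node:
for $a\leq Q$ because $\|j(v)\theta\|<\eta$, and for $a>Q$ because $j(v)\geq a-1$.
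This gives the second.
\end{proof}

\section{Projective bundles blown up along a hypersurface of a fiber}
\label{sec:construction}

\subsection{Construction}

Let $Y=\C^*/q^{\Z}$ and $E=L_{c_1}\oplus\cdots\oplus L_{c_r}$ with $r\geq2$.
Throughout this section we assume that
\begin{equation}\label{eq:nonres}
\mu_{\alpha,j}:=c_1^{\alpha_1}\cdots c_r^{\alpha_r}/c_j\notin q^{\Z}
\qquad(|\alpha|\geq2,\ 1\leq j\leq r).
\end{equation}
Equivalently, $H^0(Y,E\otimes S^kE^*)=0$ for $k\geq2$.
Fix a rational function $f(s)$ with $f(s)=O(s^2)$ at $s=0$.

Identify a neighborhood $U$ of $o$ with a small disc around $z=1$, and let
$w=(w_1,\dots,w_r)$ be the fiber coordinates of $E$ over $U$. The linear forms
\begin{gather*}
s_1(w)=(r-1)w_1-w_2-\cdots-w_r,\\
s_i(w)=w_1-w_{i+1}\qquad(2\leq i\leq r-1)
\end{gather*}
are a basis of the forms vanishing at $(1,\dots,1)$. We write
$s_1(w)=\sum_j\ell_jw_j$. Note that all the $\ell_j$ are non-zero integers.

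Glue $E|_{Y\setminus\{o\}}$ to $U\times\C^r$ by using
$x=(z-1)w_1,\ s_1,\dots,s_{r-1}$ as fiber coordinates on the latter.
This defines a holomorphic vector bundle $E'$ on $Y$, which is algebraic by GAGA.
Let $P\to Y$ be the $\PP^r$-bundle which compactifies $E'$.
Let $\Gamma$ be the closure, in the fiber of $P$ over $o$, of the graph $\{x=f(s_1)\}$.
We define $X$ to be the blow-up of $P$ along $\Gamma$. If this blow-up is singular, we
replace it by a projective resolution which is an isomorphism over the smooth locus.
Let $\pi\colon X\to Y$ be the projection. We identify $Y$ with the strict transform of
the zero section of $E'$.

The zero section meets $\Gamma$ at the origin of the fiber over $o$. Near this point
$\Gamma$ is smooth, with ideal $(z-1,\,x-f(s_1))$. Hence $X$ has local coordinates
$(z,s_1,\dots,s_{r-1},y)$ at $o\in Y$, where
\begin{equation}\label{eq:shear}
y=\frac{x-f(s_1)}{z-1}=w_1-\frac{f(s_1)}{z-1},
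\end{equation}
and $Y=\{s_1=\cdots=s_{r-1}=y=0\}$ there. Near $Y\setminus\{o\}$, the manifold $X$
coincides with the total space of $E$. Since $f(s)=O(s^2)$, we have $dy=dw_1$ along
$U\setminus\{o\}$. It follows that $N_{Y/X}=E$.

\subsection{The formal linearization}

Put $m_\alpha=\sum_j\ell_jK_0(\mu_{\alpha,j})$. We define a formal power series $S(u)$ in
$u=(u_1,\dots,u_r)$ and numbers $b_\alpha$ by
\begin{equation}\label{eq:recursion}
S(u)=s_1(u)+\sum_{|\alpha|\geq2}m_\alpha b_\alpha u^\alpha,\qquad
f(S(u))=\sum_{|\alpha|\geq2}b_\alpha u^\alpha .
\end{equation}
These equations have a unique solution, because the terms of degree $n$ of $f(S)$
involve only the terms of $S$ of degree less than $n$.

\begin{proposition}\label{prop:formal}
The series
\begin{equation}\label{eq:Phi}
\Phi_j(z,u)=u_j+\sum_{|\alpha|\geq2}b_\alpha K(z,\mu_{\alpha,j})\,u^\alpha
\qquad(1\leq j\leq r)
\end{equation}
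define a formal linearization $\Phi$ of $(Y,X)$. It has the following properties.\\
$(i)$ If $\Phi$ converges, then $S$ converges, and there is $M$ such that
$|b_\alpha K_0(\mu_{\alpha,j})|\leq M^{|\alpha|}$ for all $\alpha$ and $j$.\\
$(ii)$ If on each compact subset of $\C^*\setminus q^{\Z}$ there is a bound
$|b_\alpha K(z,\mu_{\alpha,j})|\leq M^{|\alpha|}$, then $\Phi$ converges.
\end{proposition}

\begin{proof}
The functional equation of $K$ gives
\[
\Phi_j(qz,c_1u_1,\dots,c_ru_r)=c_j\Phi_j(z,u).
\]
So $w=\Phi(z,u)$ is a formal linearization over $Y\setminus\{o\}$.
We have to check that the series $s_i(\Phi)$ and $y(\Phi)$ have coefficients holomorphic
at $z=1$. All the components $\Phi_j$ have the same polar part $f(S(u))/(z-1)$.
Since $s_i(1,\dots,1)=0$, the series $s_i(\Phi)$ has no pole. The first equation of
\eqref{eq:recursion} then says that
\[
s_1(\Phi)|_{z=1}=S(u).
\]
Thus $f(s_1(\Phi))/(z-1)$ also has polar part $f(S(u))/(z-1)$, and $y(\Phi)$ has no pole
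by \eqref{eq:shear}. The linear part of $(s_1(\Phi),\dots,s_{r-1}(\Phi),y(\Phi))$ is
$(s_1(u),\dots,s_{r-1}(u),u_1)$. Hence $\Phi$ is a formal linearization over all of $Y$.

Assertion $(i)$ follows from the displayed identity and from Cauchy's estimates, since
$K_0(\mu)$ is the mean of $K(\cdot,\mu)$ over a small circle centered at $1$.

Under the assumption of $(ii)$, $\Phi$ converges near $Y\setminus\{o\}$.
In particular, the coefficients of $s_i(\Phi)$ and $y(\Phi)$ satisfy a geometric bound
on a small circle centered at $1$. They are holomorphic inside the circle, so the same
bound holds there by the maximum principle.
\end{proof}

\section{The quadratic polynomial at finite order}\label{sec:quadratic}

For an irrational number $\theta$ and $\lambda=e^{2\pi\sqrt{-1}\theta}$, let
$H_\theta(u)=u+\sum_{n\geq2}a_nu^n$ be the formal solution of
\begin{equation}\label{eq:schroeder}
H_\theta(\lambda u)=\lambda\bigl(H_\theta(u)+H_\theta(u)^2\bigr),
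\end{equation}
and let ${\rm rad}(\theta)$ be its radius of convergence.
The polynomial $\lambda(x+x^2)$ is conjugate to $\lambda x+x^2$ by a rotation.
For a Brjuno number, ${\rm rad}(\theta)$ is thus the conformal radius of the Siegel disc
of $\lambda x+x^2$. We use the theorem of Buff and Ch\'eritat \cite{BC}, which sharpens
an inequality of Yoccoz \cite{Y}: there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:BC}
B(\theta)+\log{\rm rad}(\theta)\leq C_1\qquad\text{for every Brjuno number }\theta .
\end{equation}
From it we derive a bound involving only finitely many coefficients, valid for all
$\theta$.

\begin{proposition}\label{prop:lower}
There is an absolute constant $C_2$ such that, for every irrational $\theta$ and every
$J\geq2$,
\[
\max_{2\leq n\leq Q_J}\frac{\log^+|a_n|}{n-1}\ \geq\ B_J(\theta)-C_2 .
\]
\end{proposition}

\begin{proof}
Put $Q=Q_J$, and write the left-hand side as $-\log R$ with $0<R\leq1$.
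We change the tail of the continued fraction of $\theta$, a device familiar from the
study of Siegel discs (see \cite{ABC}). Let $\theta'$ have the same partial quotients as
$\theta$ up to index $J$, and all later ones equal to $1$.
Then $B_J(\theta)\leq B(\theta')<\infty$. By \eqref{eq:BC}, it is enough to show that
${\rm rad}(\theta')\geq cR$ for an absolute constant $c>0$.

Put $\lambda'=e^{2\pi\sqrt{-1}\theta'}$. Both numbers lie within $Q^{-2}$ of their common
$J$-th convergent, so $|\lambda'-\lambda|\leq4\pi/Q^2\leq16/Q$.
The denominators of $\theta'$ satisfy $Q'_J=Q$, and $Q'_{k+1}\leq2Q'_k$ for $k\geq J$.
By \eqref{eq:best}, it follows that
\begin{equation}\label{eq:dioph}
\|j\theta'\|\geq\ve/j\quad(j\geq1),\qquad\text{where }\ve=1/(4Q).
\end{equation}

Consider the polynomial
\[
\psi(u)=u+\sum_{n=2}^Qa_nR^{n-1}u^n .
\]
Its coefficients have modulus at most $1$. On $|u|\leq1/8$ we have
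$|\psi'-1|\leq15/49<1/3$, and hence $|\psi(u)-\psi(u')|\geq\frac23|u-u'|$.
So $\psi$ has an inverse on the disc of radius $1/12$, with values in the disc of radius
$1/8$ and with Lipschitz constant at most $3/2$.
On $|u|\leq1/16$ we have $|\psi|\leq1/15$, so that $|\psi+R\psi^2|\leq16/225<1/12$.
For $|\kappa|=1$ we can therefore define
\[
G_\kappa(u)=\psi^{-1}\bigl(\kappa(\psi(u)+R\psi(u)^2)\bigr)\qquad(|u|\leq1/16).
\]
These functions satisfy $|G_\kappa|\leq1/8$ and
$|G_{\lambda'}-G_\lambda|\leq|\lambda'-\lambda|/8\leq2/Q$.
Moreover $G_\lambda(u)=\lambda u+O(u^{Q+1})$ by \eqref{eq:schroeder}.

Write $G_{\lambda'}(u)=\lambda'u+\sum_{d\geq2}g_du^d$.
Cauchy's estimates give $|g_d|\leq2\cdot16^d/Q$ for $d\leq Q$, and
$|g_d|\leq16^d\leq32^d/Q$ for $d>Q$. In both cases
\[
|g_d|\leq8\ve\cdot32^d\leq\ve A^{d-1},\qquad\text{where }A=2^{13}.
\]
Let $h(u)=u+\sum_{n\geq2}h_nu^n$ be the formal solution of
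$h(\lambda'u)=G_{\lambda'}(h(u))$. It is given by \eqref{eq:tree} with
$\tau_e=((\lambda')^{e+1}-\lambda')^{-1}$.
By \eqref{eq:dioph} and Proposition \ref{prop:divisors} $(ii)$,
\[
|h_n|\leq\sum_{T\in\mathcal{T}_n}\prod_v\frac{\ve A^{d(v)-1}}{4\|e(v)\theta'\|}
\leq(96A)^{n-1}.
\]
The series $R\,\psi(h(u/R))$ is tangent to the identity and solves \eqref{eq:schroeder}
for $\theta'$, so it equals $H_{\theta'}(u)$. As $\psi$ is a polynomial, we conclude that
${\rm rad}(\theta')\geq R/(96A)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The manifolds $X_{\theta,p}$}

We apply \S\ref{sec:construction} in rank two, with
\[
q=p^2,\qquad (c_1,c_2)=(\lambda,\lambda p),\qquad f(s)=s^2 .
\]
For $|\alpha|=n\geq2$ we have $\mu_{\alpha,1}=\lambda^{n-1}p^{\alpha_2}$ and
$\mu_{\alpha,2}=\lambda^{n-1}p^{\alpha_2-1}$. Since $\lambda$ is not a root of unity,
\eqref{eq:nonres} holds. We obtain a threefold $X$ over $Y=\C^*/p^{2\Z}$, which is a
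$\PP^2$-bundle blown up along the smooth conic $\{x=s_1^2\}$, together with a formal
linearization $\Phi$.

The map $z\mapsto z^2$ induces an \'etale double cover $Y_p\to Y$. It pulls $L_c$ back to
the bundle on $Y_p$ with the same multiplier $c$. Thus both $L_\lambda$ and
$L_{\lambda p}$ pull back to $F$. For $r=2$ we put $X_{\theta,p}=X\times_YY_p$.
For $r>2$ we take in addition the fiber product over $Y_p$ with the $\PP^{r-2}$-bundle
which compactifies $F^{\oplus(r-2)}$. The result is a projective manifold containing
$Y_p$ with normal bundle $F^{\oplus r}$.

As $F$ is not torsion, Lemma \ref{lem:criterion} and Remark \ref{rmk:operations} apply.
They prove $(i)$, and they show that $(Y_p,X_{\theta,p})$ is linearizable if and only if
$\Phi$ converges.

Let us compute the multipliers in \eqref{eq:recursion}. Here $(\ell_1,\ell_2)=(1,-1)$.
For $|\mu|=1$ with $\mu\neq1$, put
\[
m(\mu,p)=K_0(\mu)-K_0(\mu/p)=K_0(\mu)-K_0(p\mu)-1 .
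\]
By \eqref{eq:shift}, for $|\alpha|=n$,
\begin{equation}\label{eq:malpha}
m_\alpha=\begin{cases}
m(\lambda^{n-1},p)&\text{if $\alpha_2$ is even},\\
-m(\lambda^{n-1},p)-1&\text{if $\alpha_2$ is odd}.
\end{cases}
\end{equation}
Formulas \eqref{eq:K2} and \eqref{eq:K1} give, respectively,
\begin{align*}
K_0(\mu)&=\frac{\mu}{\mu-1}
+\sum_{\nu\geq1}\frac{p^{2\nu}(\mu^{-\nu}-\mu^\nu)}{1-p^{2\nu}},\\
K_0(p\mu)&=\sum_{\nu\geq1}\frac{p^{\nu}(\mu^{-\nu}-\mu^\nu)}{1-p^{2\nu}} .
\end{align*}
Therefore
\begin{equation}\label{eq:m}
m(\mu,p)=\frac1{\mu-1}+\sum_{\nu\geq1}\frac{p^\nu}{1+p^\nu}(\mu^\nu-\mu^{-\nu}).
\end{equation}
This expression is holomorphic on the whole disc $|p|<1$, including $p=0$.
For each $\rho<1$ there is a constant $C_\rho\geq1$ such that
\begin{equation}\label{eq:mbound}
|m(\lambda^{e},p)|+1\leq C_\rho\,\|e\theta\|^{-1}\qquad(e\geq1,\ |p|\leq\rho).
\end{equation}

\subsection{The case where $B(\theta)<\infty$}

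Fix $p$ and put $\rho=|p|$. Let $\sigma_n$ be the sum of the moduli of the coefficients
of degree $n$ of $S$. Then $\sigma_1=2$, and \eqref{eq:recursion}, \eqref{eq:malpha} and
\eqref{eq:mbound} give, for $n\geq2$,
\[
\sum_{|\alpha|=n}|b_\alpha|\leq\sum_{i=1}^{n-1}\sigma_i\sigma_{n-i},\qquad
\sigma_n\leq\frac{C_\rho}{\|(n-1)\theta\|}\sum_{i=1}^{n-1}\sigma_i\sigma_{n-i}.
\]
By \eqref{eq:tree} and Proposition \ref{prop:divisors} $(i)$, we get
$\sigma_n\leq2^n(6C_\rho e^{B(\theta)+C_0})^{n-1}$.
So the $b_\alpha$ grow at most geometrically. The same proposition, applied to the tree
with a single node, shows that $\|(n-1)\theta\|^{-1}$ grows at most geometrically.

On a compact subset of $\C^*\setminus q^{\Z}$, formulas \eqref{eq:shift} and
\eqref{eq:K2} give a bound
\[
|K(z,\mu_{\alpha,j})|\leq C^n\,\|(n-1)\theta\|^{-1}\qquad(|\alpha|=n).
\]
Hence $\Phi$ converges by Proposition \ref{prop:formal} $(ii)$. This proves $(ii)$.

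\subsection{The case where $B(\theta)=\infty$}

Write $S(u_1,0)=\sum_{n\geq1}a_n(p)u_1^n$. By \eqref{eq:recursion} and \eqref{eq:malpha},
\[
a_1(p)=1,\qquad a_n(p)=m(\lambda^{n-1},p)\sum_{i=1}^{n-1}a_i(p)a_{n-i}(p).
\]
Thus each $a_n(p)$ extends holomorphically to $|p|<1$.
By \eqref{eq:m}, we have $m(\lambda^{n-1},0)=(\lambda^{n-1}-1)^{-1}$.
So at $p=0$ the recursion is the one given by \eqref{eq:schroeder}, and the $a_n(0)$ are
the coefficients of $H_\theta$.

Let $\Sigma$ be the set of $p$ in the unit disc for which $\sum_na_n(p)u_1^n$ has positive
radius of convergence. By Proposition \ref{prop:formal} $(i)$, it suffices to prove that
$\Sigma$ is polar.

Fix $\rho<1$, and consider on $|p|<\rho$ the subharmonic functions
\[
v_J(p)=\max_{2\leq n\leq Q_J}\frac{\log^+|a_n(p)|}{n-1}\qquad(J\geq2).
\]
Put $C'=C_0+\log(6C_\rho)$. Then
\[
v_J(p)\leq B_J(\theta)+C',\qquad v_J(0)\geq B_J(\theta)-C_2 .
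\]
The first inequality follows from \eqref{eq:tree}, \eqref{eq:mbound} and
Proposition \ref{prop:divisors} $(i)$. The second is Proposition \ref{prop:lower}.
Since $B(\theta)=\infty$, we can choose $J_i\geq2$ with $B_{J_i}(\theta)\geq2^i$. Put
\[
v=\sum_{i=1}^\infty2^{-i}\bigl(v_{J_i}-B_{J_i}(\theta)-C'\bigr).
\]
The terms are non-positive and subharmonic, and $v(0)\geq-C_2-C'$.
Hence $v$ is subharmonic and not identically $-\infty$.
If $p\in\Sigma$ and $|p|<\rho$, then $v_J(p)$ is bounded in $J$, so that $v(p)=-\infty$.
Thus $\Sigma\cap\{|p|<\rho\}$ is polar for every $\rho<1$.
A countable union of polar sets is polar, which proves $(iii)$. \qed

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

Write $Y=\C^*/q^{\Z}$ and $N_j=L_{c_j}$. Then $N_{\alpha,j}=L_{\mu_{\alpha,j}}$, so
\eqref{eq:nonres} holds. For $t\in\C$, let $X_t$ be the projective manifold of
\S\ref{sec:construction} associated with
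\[
f(s)=\frac{t\,s^2}{1-s}=t\sum_{n\geq2}s^n .
\]
The pair $(Y,X_t)$ has the required normal bundle and is of infinite type.
We show that it is linearizable only for $t$ in a polar set.

By induction in \eqref{eq:recursion}, $b_\alpha=b_\alpha(t)$ is a polynomial of degree at
most $|\alpha|-1$. At $t=0$ we have $S=s_1$. Hence the derivative $b_\alpha'(0)$ is the
coefficient of $u^\alpha$ in $s_1(u)^{|\alpha|}$, which is a non-zero integer.
By Cauchy's estimate,
\begin{equation}\label{eq:blower}
\max_{|t|\leq1}|b_\alpha(t)|\geq1 .
\end{equation}

Choose a sequence of pairs $(\alpha,j)$ along which $\delta^{1/|\alpha|}\to0$, where
$\delta={\rm dist}(\OO_Y,N_{\alpha,j})$. We can write $\mu_{\alpha,j}=q^\nu\mu$ with
$|\mu-1|=O(\delta)$ and $\nu=O(|\alpha|)$. By \eqref{eq:shift} and \eqref{eq:K2},
$K_0(\mu_{\alpha,j})=(\mu-1)^{-1}+O(|\alpha|)$. Therefore, along this sequence,
\begin{equation}\label{eq:Klarge}
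|K_0(\mu_{\alpha,j})|^{1/|\alpha|}\to\infty .
\end{equation}

By Lemma \ref{lem:criterion} and Proposition \ref{prop:formal} $(i)$, every $t$ for which
$(Y,X_t)$ is linearizable lies in one of the compact sets
\[
\Sigma_M=\bigl\{t\ \big|\ |t|\leq M,\
|b_\alpha(t)K_0(\mu_{\alpha,j})|\leq M^{|\alpha|}\text{ for all }\alpha,j\bigr\},
\]
where $M=1,2,\dots$. Suppose that some $\Sigma_M$ is not polar.
By Bernstein's lemma \cite[Theorem 5.5.7]{R}, there is $C\geq1$ such that
$\max_{|t|\leq1}|b|\leq C^{\deg b}\max_{\Sigma_M}|b|$ for every non-zero polynomial $b$.
With \eqref{eq:blower}, this gives $|K_0(\mu_{\alpha,j})|\leq(CM)^{|\alpha|}$, contrary
to \eqref{eq:Klarge}. So $\bigcup_M\Sigma_M$ is polar, and $X=X_t$ has the required
properties for every $t$ outside it. \qed

\section{Examples}\label{sec:examples}

\subsection{Other submanifolds and proof of Corollary \ref{cor:main}}

\begin{example}\label{eg:basechange}
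Let $(Y_p,X_{\theta,p})$ be a pair of class $(\gamma)$ from Theorem \ref{thm:main}, and
let $g\colon Z\to Y_p$ be a surjective morphism from a connected projective manifold.
The fiber product $X_{\theta,p}\times_{Y_p}Z$ is smooth along the induced section $Z$.
Let $X_Z$ be a projective resolution of the component containing $Z$, chosen to be an
isomorphism over the smooth locus. Then $N_{Z/X_Z}=(g^*F)^{\oplus r}$.
The bundle $g^*F$ is not torsion, because the image of $\pi_1(Z)$ has finite index in
$\pi_1(Y_p)$. By Lemma \ref{lem:criterion} and Remark \ref{rmk:operations}, the pair
$(Z,X_Z)$ is of class $(\gamma)$. Taking double covers of $Y_p$ for $Z$, we obtain curves
of class $(\gamma)$ of every positive genus in projective threefolds.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $r\geq2$, take $Z=Y_p\times\PP^{n-r-1}$ in Example \ref{eg:basechange}.
For $r=1$, the line bundle of a hypersurface of infinite type in a compact K\"ahler
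manifold is unitary flat near the hypersurface \cite[Corollary 1.2]{KT}.
Its canonical section, written in flat unitary frames, linearizes the pair.
\end{proof}

\subsection{Grauert's formal principle}

Let $(Y,X)$ be one of the pairs of class $(\gamma)$ constructed above, and let $X'$ be
the projective bundle which compactifies $N_{Y/X}$. The map $\Phi$ identifies the formal
neighborhoods of $Y$ in the projective manifolds $X$ and $X'$. The two germs of
neighborhoods are not biholomorphic, since the zero section of $X'$ is linearizable.
So the formal principle fails for these pairs. By Theorem \ref{thm:main}, this happens
even when the small divisors decay more slowly than any exponential.

\begin{example}
Choose $\theta$ inductively so that, for $k\geq1$, its $(k+1)$-th partial quotient is
$\lceil\exp(Q_k/k)\rceil$. Then
\[
\frac1k\leq\frac{\log Q_{k+1}}{Q_k}\leq\frac1k+\frac{\log(3Q_k)}{Q_k}.
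\]
Hence $B(\theta)=\infty$, while $\|n\theta\|^{1/n}\to1$ by \eqref{eq:best}.
The assumption of Theorem \ref{thm:second} fails for $F^{\oplus r}$, and yet
$(Y_p,X_{\theta,p})$ is of class $(\gamma)$ for all $p$ outside a polar set.
\end{example}

Our argument does not locate the exceptional parameters.

\begin{question}
If $B(\theta)=\infty$, is $(Y_p,X_{\theta,p})$ of class $(\gamma)$ for every $p$ with
$0<|p|<1$?
\end{question}

\begin{thebibliography}{CFSTZ}

\bibitem[ABC]{ABC}
A. Avila, X. Buff and A. Ch\'eritat,
Siegel disks with smooth boundaries,
Acta Math. {\bf 193} (2004), 1--30.

\bibitem[B]{B}
A. D. Brjuno,
Analytic form of differential equations,
Trans. Moscow Math. Soc. {\bf 25} (1971), 131--288.

\bibitem[BC]{BC}
X. Buff and A. Ch\'eritat,
Upper bound for the size of quadratic Siegel disks,
Invent. Math. {\bf 156} (2004), 1--24.

\bibitem[CFSTZ]{CFSTZ}
Y. Chen, S. Filip, S. Sun, V. Tosatti and J. Zhang,
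Compact K\"ahler surfaces with semipositive anticanonical bundle,
arXiv:2609.26716.

\bibitem[D]{D}
A. M. Davie,
The critical function for the semistandard map,
Nonlinearity {\bf 7} (1994), 219--229.

\bibitem[I]{I}
Yu. S. Il'yashenko,
Divergence of series reducing an analytic differential equation to linear normal form
at a singular point,
Funct. Anal. Appl. {\bf 13} (1979), 227--229.

\bibitem[Ko]{Ko}
T. Koike,
Higher codimensional Ueda theory for a compact submanifold with unitary flat normal
bundle,
Nagoya Math. J. {\bf 238} (2020), 104--136.

\bibitem[KT]{KT}
T. Koike and M. Takakura,
Ueda-type linearization of global complete intersections in compact K\"ahler manifolds,
arXiv:2612.34962.

\bibitem[P]{P}
R. P\'erez-Marco,
Total convergence or general divergence in small divisors,
Comm. Math. Phys. {\bf 223} (2001), 451--464.

\bibitem[R]{R}
T. Ransford,
Potential Theory in the Complex Plane,
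Cambridge University Press, 1995.

\bibitem[U]{U}
T. Ueda,
On the neighborhood of a compact complex curve with topologically trivial normal bundle,
J. Math. Kyoto Univ. {\bf 22} (1983), 583--607.

\bibitem[Y]{Y}
J.-C. Yoccoz,
Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques,
Ast\'erisque {\bf 231} (1995), 3--88.

\end{thebibliography}

\end{document}
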